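# Frobenius test exponents can be infinite: the Katzman–Sharp questions and their sharp range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katzman and Sharp asked whether the Frobenius test exponents of the parameter ideals of a local ring are bounded, and whether those of the Frobenius powers of a fixed ideal are bounded. We answer both questions negatively in every prime characteristic. One parameter ideal in a normal domain over $\mathbb F_p$ refutes both. We also prove a finiteness theorem that determines the first dimension in which a local ring can have infinite Frobenius test exponent: 3 in general, 4 for excellent domains, and 5 for excellent normal domains. Finally, we show that weakly $F$-nilpotent rings are exactly the rings whose flat local extensions with Cohen–Macaulay closed fibre all have finite Frobenius test exponent.

## 1. Introduction

All rings are commutative of prime characteristic $p$, and local rings are Noetherian. We write $k=\overline{\mathbb F}_p$, and $q$ always denotes a power of $p$.

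The Frobenius closure of an ideal $I$ is $I^F=\{z: z^q\in I^{[q]}\text{ for some }q\}$. The *Frobenius test exponent* $\operatorname{Fte}(I)$ is the least $e$ with $(I^F)^{[p^e]}=I^{[p^e]}$. For a local ring $R$, put
$$\operatorname{Fte}(R)=\sup\{\operatorname{Fte}(\mathfrak q):\mathfrak q\text{ is generated by a system of parameters}\}.$$
For a graded ring, $\operatorname{Fte}(R)$ refers to the localization at the homogeneous maximal ideal.

Two questions originate with Katzman and Sharp [KS06]. See also [HKSY06] and [Quy19, Question 1].

**Question 1.** Is $\operatorname{Fte}(R)$ finite for every local ring, or at least for every excellent equidimensional one?

**Question 2.** For a fixed ideal $I$ in a Noetherian ring, is $\sup_q\operatorname{Fte}(I^{[q]})$ finite?

### Previous results

For a local ring $(R,\mathfrak m)$ of dimension $d$, let $0^F_j\subseteq H^j_{\mathfrak m}(R)$ be the submodule of elements killed by some power of Frobenius. Set
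$$\delta(R)=\max_{j<d}\ \dim \widehat R/\operatorname{Ann}_{\widehat R}\big(H^j_{\mathfrak m}(R)/0^F_j\big),$$
with $\delta(R)=-1$ if all these quotients vanish. The ring is *weakly $F$-nilpotent* if $\delta(R)=-1$, and *generalized weakly $F$-nilpotent* if $\delta(R)\le0$.

Question 1 has a positive answer for:

- Cohen–Macaulay rings (Katzman–Sharp [KS06]);
- generalized Cohen–Macaulay rings (Huneke–Katzman–Sharp–Yao [HKSY06], with sharp bounds by Huong–Quy [HQ26]);
- weakly $F$-nilpotent rings (Quy [Quy19]);
- rings with $\delta(R)\le 0$ (Maddox [Mad19]), a class containing the previous three.

Maddox and Miller [MM21] construct many rings in these classes and bound their test exponents. There are related results for filter regular sequences in [HQ22, MM26], and [MM26] surveys the problem.

Question 2 has a positive answer for ideals generated by regular sequences [KS06]. Brenner [Bre06] showed that there need not be a bound valid for *all* ideals, using ideals with more and more generators. He asked whether there is a bound for ideals with a fixed number of generators. He proved such bounds for homogeneous primary ideals in cones over elliptic curves, and in cones over curves over a finite field of sufficiently large characteristic.

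### New results

**Theorem A.** For every $p$ there are standard graded algebras $R$ over fields of characteristic $p$, with $\operatorname{Fte}(R)=\infty$, of each of the following types:

1. a reduced ring of dimension 3;
2. a domain of dimension 4;
3. an $F$-injective normal domain of dimension 5.

In each case the test exponents are already unbounded on parameter ideals generated by forms of degree at most 2.

The ring in (3) is a tensor product of two rings with $\operatorname{Fte}=0$. All three examples come from one two-dimensional normal graded $k$-algebra $S$, constructed in Section 2. The same ring gives a converse to Quy's theorem.

**Theorem B.** For a local ring $(W,\mathfrak m)$, the following are equivalent.

- (a) $W$ is weakly $F$-nilpotent.
- (b) $\operatorname{Fte}(R)<\infty$ for every flat local homomorphism $W\to R$ with Cohen–Macaulay closed fibre.

If $W$ contains $k$, these are also equivalent to:

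- (c) $\operatorname{Fte}\big((S\otimes_kW)_{(S_+,\mathfrak m)}\big)<\infty$.

Question 2 also has a negative answer, even for a parameter ideal and a finite residue field.

**Theorem C.** For every $p$ there is a normal local domain $R$, essentially of finite type over $\mathbb F_p$ and with residue field $\mathbb F_p$, and an ideal $\mathfrak q$ generated by a system of parameters, such that
$$\sup_q\operatorname{Fte}(\mathfrak q^{[q]})=\infty .$$

The proof also shows that the Hartshorne–Speiser–Lyubeznik theorem fails for local cohomology with non-maximal support (Corollary 5.3).

In the positive direction, we extend Maddox's theorem to the best possible bound on $\delta$.

**Theorem D.** If $R$ is a local ring with $\delta(R)\le1$, then $\operatorname{Fte}(R)<\infty$.

The rings in Theorem A have $\delta=2$. Together, Theorems A and D give the following.

**Corollary E.** In every characteristic $p$:

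| Class of local rings | $\operatorname{Fte}$ is always finite in dimension | $\operatorname{Fte}$ can be infinite in dimension |
|---|---|---|
| all | $\le 2$ | $3$ |
| $\widehat R$ equidimensional (e.g. excellent domains) | $\le3$ | $4$ |
| $\widehat R$ equidimensional and $(S_2)$ (e.g. excellent normal domains) | $\le4$ | $5$ |

### Notation and standard facts

Put
$$\varepsilon(z;I)=\inf\{e\ge0: z^{p^e}\in I^{[p^e]}\}\in\mathbb N\cup\{\infty\}.$$
Then $\operatorname{Fte}(I)$ is the largest finite value of $\varepsilon(-;I)$. If $\sqrt I$ is a maximal ideal, localizing at it does not change $\varepsilon(z;I)$.

An *$F$-module* over $R$ will mean an $R$-module $M$ with an additive map $F$ satisfying $F(rm)=r^pF(m)$. Equivalently, it is a left module over the skew polynomial ring $R[F]$. It is *nilpotent* if every element is killed by a power of $F$. Its *perfection*
$$M_\infty=\varinjlim\,(M\xrightarrow{F}M\xrightarrow{F}\cdots)$$
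is a module over the perfect ring $R_\infty$. Perfection is exact, and $M_\infty=0$ if and only if $M$ is nilpotent.

We use two standard facts.

**(HSL)** (Hartshorne–Speiser–Lyubeznik; [Lyu97, Proposition 4.4].) If an $F$-module over a local ring $R$ is Artinian over $R$, then one power of $F$ kills all its nilpotent elements.

**(BC)** For a local ring $(R,\mathfrak m)$, there is a flat local map $\widehat R\to R'$ such that $R'$ is complete, has maximal ideal $\mathfrak mR'$, and has algebraically closed residue field. Faithful flatness gives $\operatorname{Fte}(R)\le\operatorname{Fte}(\widehat R)\le\operatorname{Fte}(R')$. Moreover,
$$H^j_{\mathfrak m}(R)\subseteq H^j_{\mathfrak m}(R')=H^j_{\mathfrak m}(R)\otimes_{\widehat R}R',\qquad F(h\otimes r)=F(h)\otimes r^p.$$

## 2. Three quadrics on an ordinary curve

Let $Y$ be a smooth projective connected curve over $k$ of genus $g\ge2$. Assume that $Y$ is *ordinary*, meaning that Frobenius is bijective on $H^1(Y,\mathcal O_Y)$. Equivalently, $\operatorname{Pic}^0(Y)$ has $p$-rank $g$. Fix a line bundle $\mathcal O(1)$ of degree at least $2g+1$, and put
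$$S=\bigoplus_{n\ge0}H^0(Y,\mathcal O(n)).$$
This is a two-dimensional normal domain, hence Cohen–Macaulay. It is standard graded by Castelnuovo's theorem on normal generation.

We choose $Y$ and $\mathcal O(1)$ to be defined over $\mathbb F_p$. For example, take the smooth projective model of
$$y^p-y=x+\frac1x+\frac1{x-1}.$$
The Riemann–Hurwitz formula gives genus $2p-2$, and the Deuring–Shafarevich formula gives $p$-rank $2p-2$; see [Sub75].

Let $F$ be the absolute Frobenius of $Y$, and let $\mathcal B$ be the vector bundle $F_*\mathcal O_Y/\mathcal O_Y$. For each line bundle $L$ there is an exact sequence
$$0\to L\to F_*(L^p)\to \mathcal B\otimes L\to0.\tag{2.1}$$
Taking $L=\mathcal O_Y$ and using ordinarity gives $H^0(\mathcal B)=0$.

**Lemma 2.1.** For every $e\ge1$ there are $L\in\operatorname{Pic}^0(Y)$ and $\xi\in H^1(L)$ such that $F^{e-1}(\xi)\ne0$ in $H^1(L^{p^{e-1}})$ and $F^e(\xi)=0$ in $H^1(L^{p^e})$.

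*Proof.* We use Raynaud's theta divisor [Ray82],
$$\Theta=\{L\in\operatorname{Pic}^0(Y):H^0(\mathcal B\otimes L)\neq0\}.$$
By (2.1), $\chi(\mathcal B\otimes L)=0$ when $\deg L=0$. By cohomology and base change, the cohomology of $\mathcal B\otimes L$ is therefore computed, locally on $\operatorname{Pic}^0(Y)$, by a square matrix of regular functions. So $\Theta$ is locally the zero set of one function. It does not contain the origin. By (2.1), it contains every point of order $p$.

Put $Z_e=\bigcup_{0\le i<e}[p^i]^{-1}\Theta$, with $Z_0=\varnothing$. For $e\ge1$, this is a closed set of pure dimension $g-1$ that misses the origin. Also,
$$Z_{e+1}=\Theta\cup[p]^{-1}Z_e.$$

We claim that $Z_e\ne Z_{e-1}$. Otherwise the recursion gives $Z_i=Z_e$ for all $i\geq e$. Then $Z_e$ contains every nonzero element of the infinite group $\Gamma$ of $p$-power torsion points. Hence $\overline\Gamma\subseteq Z_e\cup\{0\}$, and the origin is an isolated point of the positive-dimensional algebraic group $\overline\Gamma$. This is impossible.

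Thus $Z_e\setminus Z_{e-1}$ is a nonempty open subset of $Z_e$. It is infinite because $g\ge2$. Choose $L$ in it with $L^{p^e}\not\cong\mathcal O_Y$, and consider the maps
$$F:H^1(L^{p^i})\to H^1(L^{p^{i+1}}).$$
For $i\le e-2$, the bundle $\mathcal B\otimes L^{p^i}$ has no cohomology, so this map is bijective. For $i=e-1$, we have $H^0(L^{p^e})=0$, so its kernel is $H^0(\mathcal B\otimes L^{p^{e-1}})\neq0$. Take $\xi$ to be the preimage under $F^{e-1}$ of a nonzero element of that kernel. ∎

We convert these classes into ideals by Brenner's method of syzygy bundles [Bre06].

**Proposition 2.2.** For every $e\ge1$ there are $f_1,f_2,f_3\in S_2$ and $z\in S_3$ such that $f_1,f_2$ is a system of parameters and
$$\varepsilon\big(z;(f_1,f_2,f_3)\big)=e .$$

*Proof.* Take $L$ and $\xi$ from Lemma 2.1, and let $\mathcal E=L\oplus L^{-1}$. The bundle $\mathcal E^\vee(1)$ is globally generated and has rank two. On a curve, such a bundle is generated by three general sections. The kernel of the resulting surjection $\mathcal O^3\to\mathcal E^\vee(1)$ is $\mathcal O(-2)$, by taking determinants. Dualizing and twisting gives
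$$0\to\mathcal E\to\mathcal O(1)^3\xrightarrow{(f_1,f_2,f_3)}\mathcal O(3)\to0 .$$
The $f_i\in S_2$ have no common zero. After a general linear change of basis, neither do $f_1,f_2$.

Since $H^1(\mathcal O(1))=0$, some $z\in S_3$ maps to $(\xi,0)\in H^1(\mathcal E)$ under the connecting map. For $q=p^i$, the pullback of the sequence by $F^i$ is
$$0\to L^q\oplus L^{-q}\to\mathcal O(q)^3\xrightarrow{(f_1^q,f_2^q,f_3^q)}\mathcal O(3q)\to0.$$
Its connecting map sends $z^q$ to $(F^i\xi,0)$. So $z^q\in(f_1^q,f_2^q,f_3^q)$ if and only if $F^i\xi=0$, that is, if and only if $i\ge e$. ∎

This already answers Brenner's question on ideals with a bounded number of generators negatively.

**Remark 2.3.** The ring $S$ is $F$-injective. Indeed, $H^2_{S_+}(S)=\bigoplus_{n\le0}H^1(\mathcal O(n))$. For $n\le0$, the sheaf $\mathcal B(n)$ embeds in $\mathcal B$, so it has no nonzero sections. By (2.1), Frobenius is injective on $H^1(\mathcal O(n))$. As $S$ is Cohen–Macaulay, $\operatorname{Fte}(S)=0$ by [KS06]. The same argument shows that the cone over an ordinary plane cubic is $F$-injective.

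## 3. Passing to parameter ideals: proof of Theorem A

Let $W$ be a local ring, or a standard graded algebra over a field, of dimension $n\ge1$. An *obstruction* in $W$ is a system of parameters $y_1,\dots,y_n$, homogeneous in the graded case, together with an element $w$ such that
$$wy_n\in(y_1,\dots,y_{n-1})\qquad\text{and}\qquad w\notin(y_1,\dots,y_n)^F.$$
If $(y_1,\dots,y_n;w)$ is an obstruction, so is $(y_1^q,\dots,y_n^q;w^q)$.

**Lemma 3.1.** Suppose $W$ contains $k$ and has an obstruction $(y_1,\dots,y_n;w)$. Let $A$ be a $k$-algebra, $J\subseteq A$ an ideal, and $f,z\in A$. In $A\otimes_kW$, put
$$\mathfrak q=(J,\ y_1,\dots,y_{n-1},\ f-y_n).$$
Then $\varepsilon(zw;\mathfrak q)=\varepsilon(z;(J,f))$.

*Proof.* We have $wf=w(f-y_n)+wy_n\in\mathfrak q$, so $w\cdot(J,f)\subseteq\mathfrak q$. Hence $z^q\in(J,f)^{[q]}$ implies $(zw)^q\in\mathfrak q^{[q]}$.

Conversely, suppose $(zw)^q\in\mathfrak q^{[q]}$. Then $z^q\otimes w^q$ vanishes in
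$$A/(J,f)^{[q]}\otimes_kW/(y_1^q,\dots,y_n^q).$$
The image of $w^q$ in the second factor is nonzero, so $z^q\in(J,f)^{[q]}$. ∎

**Proposition 3.2.** If $(W,\mathfrak m)$ contains $k$ and has an obstruction, then the localization of $S\otimes_kW$ at $(S_+,\mathfrak m)$ has infinite Frobenius test exponent.

*Proof.* This local ring has dimension $n+2$. Given $e$, take $f_1,f_2,f_3,z$ from Proposition 2.2, and put
$$\mathfrak q=(f_1,\ f_2,\ y_1,\dots,y_{n-1},\ f_3-y_n).$$
The radical of $\mathfrak q$ contains $S_+$, hence $y_n$, hence $\mathfrak m$. So these $n+2$ elements form a system of parameters. By Lemma 3.1, $\varepsilon(zw;\mathfrak q)=e$. ∎

### The normal domain of dimension 5

Choose an ordinary elliptic curve $E$ over $\mathbb F_p$; one exists for every $p$ by Deuring's theorem. Let $B=k[a,b,c]/(\Phi)$ be its homogeneous coordinate ring, where $\Phi$ is a Weierstrass cubic over $\mathbb F_p$ that is monic of degree 3 in $c$. Then $B$ is free over $k[a,b]$ with basis $1,c,c^2$.

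The ring $B$ is Gorenstein and $F$-injective by Remark 2.3, hence $F$-pure [Fed83]. In particular,
$$c^2\notin(a,b)=(a,b)^F.$$

Let
$$W_E=B\,\#\,k[u,v]=\bigoplus_{n\geq 0} B_n\otimes_k k[u,v]_n.$$
This is the Segre cone over $E\times\mathbb P^1$, a ring of the kind studied in [MM21]. It has dimension 3. As a direct summand of $B[u,v]$, it is an $F$-pure normal domain. Put
$$y_1=au,\qquad y_2=bv,\qquad y_3=(av-bu)^2,\qquad w=c^2uv.\tag{3.1}$$
The $y_i$ have no common zero on $E\times\mathbb P^1$, so they form a system of parameters. The identity
$$w(av-bu)=c^2v^2\,y_1-c^2u^2\,y_2$$
shows that $wy_3\in(y_1,y_2)$. The homomorphism $W_E\to B$ given by $u,v\mapsto1$ sends $(y_1,y_2,y_3)$ into $(a,b)$ and $w$ to $c^2$. Thus $w\notin(y_1,y_2,y_3)^F$, and (3.1) is an obstruction.

The ring $R=S\otimes_kW_E$ is a standard graded normal domain of dimension 5, since $k$ is algebraically closed. By Proposition 3.2, $\operatorname{Fte}(R)=\infty$.

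The Künneth formula gives
$$H^{j+2}_{R_+}(R)=H^2_{S_+}(S)\otimes_kH^j_{(W_E)_+}(W_E).$$
Frobenius is injective on both factors. Since $k$ is perfect, it is injective on their tensor product. So $R$ is $F$-injective.

### The domain of dimension 4

Let $K=k(\tau)$ be a rational function field, and let $K_0=k(\tau^p-\tau)$. Put
$$W=K_0+(s,t)K[s,t].$$
This is a two-dimensional standard graded $K_0$-algebra.

The triple $(s,t^2;\tau s)$ is an obstruction. Indeed, $\tau s\cdot t^2=s\cdot\tau t^2$. The degree $q$ part of $(s^q,t^{2q})W$ is $K_0s^q$. It does not contain $\tau^qs^q$, because $\tau^q$ is not fixed by $\tau\mapsto\tau+1$.

The ring $R=S\otimes_kW$ is a standard graded $K_0$-algebra of dimension 4. It is a domain because it is contained in $(S\otimes_kK)[s,t]$. By Proposition 3.2, $\operatorname{Fte}(R)=\infty$.

### The reduced ring of dimension 3

Let
$$R=S[t_1,t_2,t_3]\big/\big(S_+\cdot(t_1,t_2,t_3)\big).$$
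This ring is reduced, with components $\operatorname{Spec}S$ and $\mathbb A^3$. For $f_i$ and $z$ as in Proposition 2.2, the ideal
$$\mathfrak q=(f_1+t_1^2,\ f_2+t_2^2,\ f_3+t_3^2)$$
is a parameter ideal.

If $z^q\in(f_1^q,f_2^q,f_3^q)$, write $z^q=\sum r_if_i^q$ with $r_i\in S_q$. Since $r_it_i=0$ in $R$, we get $z^q=\sum r_i(f_i+t_i^2)^q\in\mathfrak q^{[q]}$. The converse follows by setting the $t_i$ to zero. Hence $\varepsilon(z;\mathfrak q)=e$, and $\operatorname{Fte}(R)=\infty$.

This proves Theorem A. ∎

## 4. Weak $F$-nilpotence: proof of Theorem B

Let $n=\dim W$.

**(a) implies (b).** This follows from Quy's theorem and ascent of weak $F$-nilpotence (compare [KMPS]). We recall the argument for ascent.

Let $\underline t=t_1,\dots,t_s\in R$ lift a system of parameters of the closed fibre. By the local criterion for flatness, $\underline t$ is a regular sequence, and each $R/(t_1^m,\dots,t_s^m)$ is flat over $W$. Hence $H^i_{(\underline t)}(R)=0$ for $i\ne s$, and $H^s_{(\underline t)}(R)$ is flat over $W$. Tensoring Čech complexes gives
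$$H^{j+s}_{\mathfrak m_R}(R)\cong H^j_{\mathfrak m}(W)\otimes_WH^s_{(\underline t)}(R),$$
with Frobenius acting diagonally. Since $\dim R=n+s$, the ring $R$ is weakly $F$-nilpotent. So $\operatorname{Fte}(R)<\infty$ by [Quy19].

**(b) implies (c).** The map from $W$ to the ring in (c) is flat and local, with Cohen–Macaulay closed fibre.

**(c) implies (a).** We may assume $n\ge1$. Let $R$ be the ring in (c), and put $q_0=p^{\operatorname{Fte}(R)}$. Any system of parameters of $W$ extends to one of $R$ by adjoining two elements of $S_+$. Reducing modulo $S_+$ shows that $\operatorname{Fte}(W)\le\operatorname{Fte}(R)$. By Proposition 3.2, $W$ has no obstruction.

Let $y_1,\dots,y_n$ be any system of parameters of $W$, and suppose $wy_i\in(y_1,\dots,y_{i-1})$. For $N\ge1$, consider the system of parameters
$$y_1,\dots,y_{i-1},\ y_{i+1}^N,\dots,y_n^N,\ y_i^N .$$
Since there is no obstruction, $w$ lies in the Frobenius closure of the ideal it generates. Therefore
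$$w^{q_0}\in(y_1,\dots,y_{i-1})^{[q_0]}+\mathfrak m^N\quad\text{for all }N.$$
Krull's intersection theorem now gives
$$(y_1,\dots,y_{i-1}):y_i\ \subseteq\ (y_1,\dots,y_{i-1})^F.\tag{4.1}$$

It follows that $y_1,\dots,y_n$ is a regular sequence on $W_\infty$. Indeed, a relation $wy_i\in(y_1,\dots,y_{i-1})W_\infty$ comes from a relation in $W$ after raising to a large power $q$. Apply (4.1) to $y_1^q,\dots,y_n^q$ and take roots to get $w\in(y_1,\dots,y_{i-1})W_\infty$.

Consequently $H^j_{\mathfrak m}(W)_\infty=H^j_{\mathfrak m}(W_\infty)=0$ for $j<n$, which is (a). This last step is the known description of weak $F$-nilpotence by Cohen–Macaulayness of the perfection [MP, Proposition 12.22].

**(b) implies (a) for general $W$.** Take $W'$ as in (BC). It contains $k$. Condition (b) for $W$ implies condition (c) for $W'$. So $W'$ is weakly $F$-nilpotent, and then so is $W$, by (BC). ∎

## 5. Frobenius powers of one ideal: proof of Theorem C

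We encode all the ideals of Proposition 2.2 in the Frobenius powers of a single ideal. Two elementary constructions do this while preserving $\varepsilon$.

The first produces the polynomial $t^Qs-ts^Q$ from powers of fixed elements. It is suggested by the appearance of such polynomials in Katzman's example [Kat96].

**Lemma 5.1.** Let $D$ be a ring, $J\subseteq D$ an ideal, $s,t,z\in D$, and $Q>1$ a power of $p$. In $D[\alpha,\beta]$, put
$$J'=\big(J,\ \alpha^{Q+1},\ \beta^{Q+1},\ (\alpha+\beta)^{Q+1},\ (t\alpha+s\beta)^{Q+1}\big).$$
Then $\varepsilon(z\alpha^Q\beta;J')=\varepsilon\big(z;(J,\ t^Qs-ts^Q)\big)$.

*Proof.* Put $\gamma=t^Qs-ts^Q$. Expanding the last two generators gives
$$J'=(J,\ \alpha^{Q+1},\ \beta^{Q+1},\ \alpha^Q\beta+\alpha\beta^Q,\ \gamma\,\alpha^Q\beta).$$
So $z^q\in(J,\gamma)^{[q]}$ implies $(z\alpha^Q\beta)^q\in J'^{[q]}$.

For the converse, consider the $D$-linear map $D[\alpha,\beta]\to D$ that takes the coefficient of $\alpha^{Qq}\beta^q$ minus the coefficient of $\alpha^q\beta^{Qq}$. It vanishes outside degree $(Q+1)q$ in $\alpha,\beta$. The $q$-th powers of the last four displayed generators have exactly this degree, and they map to $0,0,0,\gamma^q$. So the map sends $J'^{[q]}$ into $(J,\gamma)^{[q]}$. It sends $(z\alpha^Q\beta)^q$ to $z^q$. ∎

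The second construction replaces an exponent by any larger one.

**Lemma 5.2.** Let $D$ be a Noetherian domain, $J\subseteq D$ an ideal, $z\in D$, and $0\neq g\in D$. Put $D'=D[x,x']/(xx'-g)$. For integers $m\ge n\ge1$,
$$\varepsilon\big(zx^{m-n};(J,x^m)D'\big)=\varepsilon\big(z;(J,g^n)\big).$$
If $D$ is normal and Cohen–Macaulay, then $D'$ is a normal Cohen–Macaulay domain.

*Proof.* Grade $D'$ by $\deg D=0$, $\deg x=1$ and $\deg x'=-1$. Each graded piece is free of rank one over $D$, generated by a power of $x$ or of $x'$. The degree $(m-n)q$ part of $(J,x^m)^{[q]}$ is
$$J^{[q]}x^{(m-n)q}+D\,x'^{\,nq}x^{mq}=(J,g^n)^{[q]}\,x^{(m-n)q}.$$
This proves the equality.

The ring $D'=D[x,g/x]$ is the extended Rees algebra of $gD$. If $D$ is normal, all powers of $gD$ are integrally closed, so $D'$ is normal. It is a hypersurface over $D$, so it is Cohen–Macaulay if $D$ is. ∎

We now prove Theorem C. We work over $k$, with rings and ideals defined over $\mathbb F_p$, and descend at the end.

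**Step 1: powers of a fixed list of elements.** Let $\mu_1,\dots,\mu_h$ be a basis of $S_2$ defined over $\mathbb F_p$. Let $\nu$ range over the $N=3h$ pairs $(i,j)$ with $1\le i\le3$ and $1\le j\le h$. Form the polynomial ring
$$A=S[s,\ t_\nu,\alpha_\nu,\beta_\nu\ (\text{all }\nu)],$$
with all new variables of degree 1. Put $\varphi_i=\sum_jt_{ij}\mu_j$. Let $g_1,\dots,g_r$, where $r=3+4N$, be the list
$$\varphi_1,\ \varphi_2,\ \varphi_3,\qquad \alpha_\nu,\quad \beta_\nu,\quad \alpha_\nu+\beta_\nu,\quad t_\nu\alpha_\nu+s\beta_\nu\qquad(\text{all }\nu).$$

Fix $e\ge1$, and take $I=(f_1,f_2,f_3)$ and $z$ from Proposition 2.2. Write $f_i=\sum_j\lambda_{ij}\mu_j$, and choose a finite field $\mathbb F_Q$ containing all the $\lambda_\nu$. Factor
$$\gamma_\nu:=t_\nu^Qs-t_\nu s^Q=(t_\nu-\lambda_\nu s)\,h_\nu.$$
The form $h_\nu$ has degree $Q$ and is nonzero at $(s,t_\nu)=(1,\lambda_\nu)$. In $S[s,t_\nu\ (\text{all }\nu)]$, put
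$$I'=(\varphi_1,\varphi_2,\varphi_3,\ \gamma_\nu\ (\text{all }\nu)),\qquad H=s\prod_\nu h_\nu.$$

The identity $sf_i=\varphi_i-\sum_j(t_{ij}-\lambda_{ij}s)\mu_j$ shows that $HI\subseteq I'$. Hence $\varepsilon(Hz;I')\le e$. The specialization $s\mapsto1$, $t_\nu\mapsto\lambda_\nu$ sends $I'$ to $I$ and $H$ to a nonzero scalar. Hence $\varepsilon(Hz;I')=e$.

Put $n_l=1$ for $l\le3$ and $n_l=Q+1$ for $l>3$. Applying Lemma 5.1 once for each $\nu$ gives
$$\varepsilon\big(\zeta;(g_1^{n_1},\dots,g_r^{n_r})\big)=e,\qquad\text{where }\ \zeta=Hz\prod_\nu\alpha_\nu^Q\beta_\nu .$$
The element $\zeta$ is homogeneous of degree $4+N(2Q+1)$.

**Step 2: equal exponents.** Put
$$G=A[x_1,x_1',\dots,x_r,x_r']\big/(x_1x_1'-g_1,\ \dots,\ x_rx_r'-g_r).$$
This ring does not depend on $e$. Apply Lemma 5.2 once for each $l$. It shows that $G$ is a normal Cohen–Macaulay domain and that, for every $m\ge Q+1$,
$$\varepsilon\big(\zeta_m;(x_1^m,\dots,x_r^m)\big)=e,\qquad\text{where }\ \zeta_m=\zeta\prod_lx_l^{m-n_l}.\tag{5.1}$$

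Grade $G$ positively by doubling the degrees in $A$, and giving $x_l$ and $x_l'$ the original degree of $g_l$, which is 1, 2 or 3. Then $\zeta_m$ is homogeneous of degree at most $Cm$, where $C=8+4N+3r$ is independent of $e$.

Choose a homogeneous system of parameters $\underline\theta$ of $G$, defined over $\mathbb F_p$, with all degrees greater than $C$. Take $m=pQ$. Each $\theta_i^{mq}$ has larger degree than $\zeta_m^q$, so (5.1) gives
$$\varepsilon\big(\zeta_m;(\underline\theta,x_1,\dots,x_r)^{[m]}\big)=e.\tag{5.2}$$

**Step 3: a parameter ideal.** Let $R_k=G\otimes_kW_E^{\otimes r}$. This is a positively graded normal domain of dimension $\dim G+3r$. Write $(y_1^{(l)},y_2^{(l)},y_3^{(l)};w^{(l)})$ for the obstruction (3.1) in the $l$-th copy of $W_E$. Put
$$\mathfrak q_k=(\underline\theta)+\sum_{l=1}^r\big(y_1^{(l)},\ y_2^{(l)},\ x_l-y_3^{(l)}\big).$$
This ideal has $\dim R_k$ generators, and its radical is the homogeneous maximal ideal. It does not depend on $e$.

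Since $m$ is a power of $p$, the $m$-th powers of these obstructions are obstructions. Applying Lemma 3.1 to (5.2), once for each of them, gives
$$\varepsilon\Big(\zeta_m\prod_l(w^{(l)})^m;\ \mathfrak q_k^{[m]}\Big)=e.$$

**Step 4: descent.** By construction, $R_k=R_0\otimes_{\mathbb F_p}k$ and $\mathfrak q_k=\mathfrak q_0R_k$, where $R_0$ is a graded $\mathbb F_p$-algebra and $\mathfrak q_0$ has the same generators as $\mathfrak q_k$. The ring $R_0$ is a normal domain because $R_k$ is.

Write the element in Step 3 as $\sum c_iz_i$, with $z_i\in R_0$ and with $c_i\in k$ linearly independent over $\mathbb F_p$. For every $q$, the $c_i^q$ are again linearly independent over $\mathbb F_p$. Therefore
$$\max_i\varepsilon(z_i;\mathfrak q_0^{[m]})=e.$$
Let $R$ be the localization of $R_0$ at its homogeneous maximal ideal, and let $\mathfrak q=\mathfrak q_0R$. Then $\operatorname{Fte}(\mathfrak q^{[m]})\ge e$. As $e$ was arbitrary, Theorem C follows. ∎

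**Corollary 5.3.** For the normal Cohen–Macaulay domain $G$, no single power of Frobenius kills all the nilpotent elements of $H^r_{(x_1,\dots,x_r)}(G)$.

*Proof.* This module is $\varinjlim_mG/(x_1^m,\dots,x_r^m)$. For fixed $e$, all the elements $\zeta_m$ represent one class $\eta$. We have $F^i\eta=0$ if and only if $\zeta_m^{p^i}\in(x_1^m,\dots,x_r^m)^{[p^i]}$ for some $m\ge Q+1$. By (5.1), this holds exactly when $i\ge e$. ∎

## 6. Finiteness: proofs of Theorem D and Corollary E

We study Frobenius on Koszul cohomology for all sequences at once. When $\delta(R)\le1$, the lower local cohomology is supported on a curve, up to nilpotents. On each branch of the normalization of that curve, a Koszul complex reduces to one on a single element.

### 6.1. Koszul cohomology in families

In this subsection, $(R,\mathfrak m)$ is a local ring with perfect residue field, and $d\ge1$ is an integer. Let $x=(x_1,\dots,x_d)$ range over *all* sequences in $\mathfrak m$, and write $x^q=(x_1^q,\dots,x_d^q)$.

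A *family* $X$ is a collection of abelian groups $X(x)$ with homomorphisms $F:X(x)\to X(x^p)$. Put $X_\infty(x)=\varinjlim_eX(x^{p^e})$. We consider two conditions.

- **(Inj)** There is $c$ such that, for every $x$, the kernel of $X(x)\to X_\infty(x)$ is killed by $F^c$.
- **(Sur)** There is $c$ such that, for every $x$, the map $X(x^{p^c})\to X_\infty(x)$ is surjective.

**Lemma 6.1.** Let $X^1\to X^2\to X^3\to X^4$ be an exact sequence of families.

- (a) If $X^1$ satisfies (Sur), and $X^2$ and $X^4$ satisfy (Inj), then $X^3$ satisfies (Inj).
- (b) If $X^1$ and $X^3$ satisfy (Sur), and $X^4$ satisfies (Inj), then $X^2$ satisfies (Sur).

*Proof.* Choose one $c$ for all the hypotheses. Fix $x$, and write $X^i_e=X^i(x^{p^e})$. The sequence of direct limits is exact.

(a) Let $\xi\in X^3_0$ vanish in the limit. Then $F^c\xi$ maps to zero in $X^4_c$, so it lifts to some $\eta\in X^2_c$. The limit class of $\eta$ comes from $X^1_\infty$, hence from $X^1_c$. Subtracting the image of an element of $X^1_c$, we may assume that $\eta$ vanishes in the limit. Then $F^c\eta=0$, so $F^{2c}\xi=0$.

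(b) Let $\eta\in X^2_\infty$. Represent its image in $X^3_\infty$ by $\xi\in X^3_c$. The image of $\xi$ in $X^4_c$ vanishes in the limit, so $F^c\xi$ lifts to some $\eta'\in X^2_{2c}$. The class $\eta-\eta'$ comes from $X^1_\infty$, hence from $X^1_c$. So $\eta$ comes from $X^2_{2c}$. ∎

Let $K^\bullet(x)$ be the cohomological Koszul complex, in degrees $0,\dots,d$. For a complex $M$ of $F$-modules, put
$$H^i(x;M)=H^i(K^\bullet(x)\otimes_RM).$$
Applying $F$ to each coordinate in the standard Koszul basis gives a map $H^i(x;M)\to H^i(x^p;M)$. Thus $H^i(-;M)$ is a family. Quasi-isomorphisms induce isomorphisms of families, and short exact sequences induce long exact sequences of families.

**Lemma 6.2.** Let $M$ be a complex of $F$-modules, and let $i\in\mathbb Z$.

- (a) If every $H^j(M)$ is Artinian and nilpotent, then one power of $F$ kills $H^i(x;M)$ for all $x$.
- (b) If every $H^j(M)$ has finite length, then $H^i(-;M)$ satisfies (Inj) and (Sur).

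*Proof.* The family $H^i(-;M)$ depends only on the truncation $\tau_{\ge i-d}\tau_{\le i}M$, so we may assume that $M$ is bounded. Each conclusion, taken for all $i$, is preserved under extensions of complexes. This is clear for (a), and follows from Lemma 6.1 for (b). So we may assume that $M$ is a single module.

Part (a) now follows from (HSL).

For (b), let $M_0$ be the submodule of nilpotent elements. By (a), its Koszul cohomology satisfies both conditions. Since $M$ has finite length, $\mathfrak mM\subseteq M_0$. Thus $M/M_0$ is a finite-dimensional vector space over a perfect field. Frobenius is injective on it, and therefore bijective. The Koszul differentials on $M/M_0$ vanish, so all the transition maps of $H^i(-;M/M_0)$ are bijective. Both conditions therefore hold for $M/M_0$, and hence for $M$. ∎

**Lemma 6.3.** Let $R\to V$ be a local homomorphism to a discrete valuation ring with perfect residue field. Let $M$ be a complex of $F$-modules over $V$ with Artinian cohomology. Then every $H^i(-;M)$ satisfies (Inj).

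*Proof.* We may assume $R=V$. Given $x$, there is $U\in\mathrm{GL}_d(V)$ with $Ux=(y,0,\dots,0)$. Raising the entries of $U$ to the $q$-th power gives isomorphisms
$$K^\bullet(x^q)\cong K^\bullet(y^q,0,\dots,0)$$
that are compatible with Frobenius. Hence
$$H^i(x^q;M)\cong\bigoplus_{j=0}^{d-1}H^{i-j}(y^q;M)^{\oplus\binom{d-1}{j}},$$
compatibly with $F$. So we may assume $d=1$.

There is then an exact sequence of families
$$0\to N/yN\to H^i(y;M)\to(0:_{H^i(M)}y)\to0,\qquad N=H^{i-1}(M).$$
The right-hand family satisfies (Inj) by (HSL). By Lemma 6.1(a), it remains to treat the left-hand family.

For $y=0$, use (HSL) for $N$. For $y\neq0$, let $t$ be a uniformizer. Since $N$ is Artinian, the submodule $N'=t^aN$ satisfies $tN'=N'$ for large $a$. It is $F$-stable, and $\overline N=N/N'$ has finite length. For every $y\ne0$ and every $q$,
$$N/y^qN=\overline N/y^q\overline N=H^1(y^q;\overline N).$$
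Lemma 6.2(b) gives a bound independent of $y$. ∎

### 6.2. A lemma on perfect rings

The next argument is standard; compare [BS17, Lemma 3.16].

**Lemma 6.4.** Let $\Lambda$ be a perfect ring, and let $J$ be generated by all $p$-power roots of finitely many elements $a_1,\dots,a_r$. Let $M$ be a complex of flat $\Lambda$-modules whose cohomology is killed by $J$. Then $M\to M/JM$ is a quasi-isomorphism.

*Proof.* The ring $\Lambda/(a_1^{1/p^\infty})$ is perfect. By induction, we may therefore assume $r=1$. Write $a=a_1$.

Consider the direct system of copies of $\Lambda$ whose $e$-th transition map is multiplication by $a^{1/p^e-1/p^{e+1}}$. Its limit maps onto $J$ by sending $b$ at stage $e$ to $ba^{1/p^e}$. This map is injective. Indeed, if $ba^{1/p^e}=0$, then $ba^{1/p^{e+1}}=0$ because $\Lambda$ is reduced, so the next transition map kills $b$. Thus $J$ is flat.

It follows that $H^j(JM)=J\otimes_\Lambda H^j(M)$. This is zero, because $J=J^2$ and $J$ kills $H^j(M)$. ∎

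### 6.3. Proof of Theorem D

Let $d=\dim R$. The case $d=0$ is trivial, so assume $d\geq1$.

By (BC), we may assume that $R$ is complete with algebraically closed residue field, and that there is an ideal $\mathfrak a$ with $\dim R/\mathfrak a\le1$ and
$$\mathfrak aH^j_{\mathfrak m}(R)\subseteq0^F_j\qquad\text{for all }j<d.\tag{6.1}$$
Condition (6.1) passes to smaller ideals. It also passes to $\sqrt{\mathfrak a}$, since $F^e(ah)=a^{p^e}F^e(h)$. Intersecting $\sqrt{\mathfrak a}$ with a prime of dimension one, we may assume that $A=R/\mathfrak a$ is reduced of dimension one.

The normalization $\widetilde A$ is finite over $A$. It is a finite product of discrete valuation rings $V_l$ with algebraically closed residue fields. Let $\mathfrak b/\mathfrak a$ be the conductor of $A\subseteq\widetilde A$. It is an ideal of $\widetilde A$, and $R/\mathfrak b$ has finite length.

**Step 1: reduction to the lower local cohomology.** Let $C$ be the Čech complex of $R$ on a fixed system of parameters, with its natural Frobenius action. For any system of parameters $x$, the complex $K^\bullet(x)\otimes C^j$ is exact for $j>0$. Hence the projection $C\to C^0=R$ gives
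$$H^d(x;C)\cong H^d(x;R)=R/(x).$$
Under this identification, $F$ is the $p$-th power map $R/(x)\to R/(x^p)$. So it suffices to prove (Inj) for $H^d(-;C)$.

Let $T=\tau_{\le d-1}C$. Its cohomology modules are the $H^j_{\mathfrak m}(R)$ with $j<d$. The quotient $C/T$ is quasi-isomorphic to $H^d_{\mathfrak m}(R)[-d]$, so there is an exact sequence of families
$$0\to H^d(x;T)\to H^d(x;C)\to\big(0:_{H^d_{\mathfrak m}(R)}(x)\big).$$
The last family satisfies (Inj) by (HSL). By Lemma 6.1(a), it suffices to prove (Inj) for $H^d(-;T)$.

**Step 2: a filtration.** Choose a quasi-isomorphism $P\to T$, where $P$ is a bounded above complex of free left $R[F]$-modules. Its terms are also free over $R$. Consider the $F$-stable subcomplexes
$$\mathfrak aP\subseteq\mathfrak bP\subseteq P.$$
For ideals $J'\subseteq J$, the complex $JP/J'P=(J/J')\otimes_RP$ computes $(J/J')\otimes^{\mathbf L}_RT$. Its cohomology modules are Artinian, because $T$ is bounded and each $\operatorname{Tor}^R_i(J/J',H^j(T))$ is Artinian.

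We treat the three pieces of the filtration separately.

*The piece $P/\mathfrak bP$.* Its cohomology modules are Artinian and killed by $\mathfrak b$, so they have finite length. By Lemma 6.2(b), each $H^i(-;P/\mathfrak bP)$ satisfies (Inj) and (Sur).

*The piece $\mathfrak bP/\mathfrak aP=(\mathfrak b/\mathfrak a)\otimes_RP$.* This is a complex of $\widetilde A$-modules through the first factor. Its Frobenius action, $b\otimes m\mapsto b^p\otimes F(m)$, is $p$-linear over $\widetilde A$. It is therefore a finite direct sum of complexes of $F$-modules over the $V_l$, each with Artinian cohomology. By Lemma 6.3, each $H^i(-;\mathfrak bP/\mathfrak aP)$ satisfies (Inj).

*The piece $\mathfrak aP$.* The terms of $P_\infty$ are flat over $R_\infty$, being direct limits of flat modules over a direct system of rings. The ideal $\mathfrak a_\infty$ is generated by the $p$-power roots of finitely many generators of $\mathfrak a$. By (6.1), it kills $H^j(P_\infty)=H^j(T)_\infty$ for all $j$. Lemma 6.4 shows that
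$$(\mathfrak aP)_\infty=\mathfrak a_\infty P_\infty$$
is acyclic. Thus the Artinian modules $H^j(\mathfrak aP)$ are nilpotent. By Lemma 6.2(a), one power of $F$ kills $H^d(x;\mathfrak aP)$ for all $x$.

**Step 3: assembling the pieces.** Apply Lemma 6.1(a) to
$$H^{d-1}(-;P/\mathfrak bP)\to H^d(-;\mathfrak bP/\mathfrak aP)\to H^d(-;P/\mathfrak aP)\to H^d(-;P/\mathfrak bP).$$
It shows that $H^d(-;P/\mathfrak aP)$ satisfies (Inj).

Now let $\xi\in H^d(x;P)$ vanish in the direct limit. A fixed power of $F$ kills its image in $H^d(x;P/\mathfrak aP)$, and so carries $\xi$ into the image of the Koszul cohomology of $\mathfrak aP$. A further fixed power of $F$ kills it. Neither power depends on $x$ or $\xi$. Hence $H^d(-;P)=H^d(-;T)$ satisfies (Inj). ∎

### 6.4. Proof of Corollary E

The last column of the table is Theorem A. For the finiteness statements, we may assume that $R$ is complete. Let $d=\dim R$.

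Suppose a prime $\mathfrak p$ contains $\operatorname{Ann}H^j_{\mathfrak m}(R)$ for some $j<d$. Local duality gives
$$\operatorname{depth}R_{\mathfrak p}+\dim R/\mathfrak p\le j\le d-1.$$
Thus $\delta(R)\le d-1$, and Theorem D gives the first row.

If $R$ is equidimensional, then $\operatorname{ht}\mathfrak p+\dim R/\mathfrak p=d$, so $R_{\mathfrak p}$ is not Cohen–Macaulay. If $R$ also satisfies $(S_n)$, this forces $\operatorname{ht}\mathfrak p\ge n+1$. Therefore
$$\dim R/\mathfrak p\le d-n-1.$$
Taking $n=2$ and applying Theorem D gives the third row.

Taking $n=1$ gives the second row for reduced $R$. In general, choose $c$ with $(\sqrt0)^{[p^c]}=0$. Then $\operatorname{Fte}(R)\le\operatorname{Fte}(R/\sqrt0)+c$, which completes the proof. ∎

The same estimates give $\delta\le2$ for the three rings in Theorem A. By Theorem D, each has $\delta=2$. So the bound in Theorem D cannot be raised, even for $F$-injective normal domains.
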